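\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rm}{\mathcal{R}}

\begin{document}
\title{Perron's Method and the Failure of Wiener's Theorem for Large Solutions of a Nonlocal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fractional $p$-harmonic functions can blow up at the boundary, with a prescribed coefficient. We show that every continuous coefficient is attained. In dimensions $n\ge2$, Wiener's resolutivity theorem holds for this boundary condition if and only if $p=2$.
\end{abstract}

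\section{Introduction}
A nonlocal equation admits two kinds of Dirichlet data: the values outside the domain, and the strength of the blow-up at its boundary. This paper is about the second kind. Let $0<s<1$, $1<p<\infty$ and
$$
Lu(x)=\mathrm{PV}\!\int_{\R^n}J\bigl(u(x)-u(y)\bigr)K(x-y)\,dy,\qquad J(t)=|t|^{p-2}t,\quad K(z)=|z|^{-n-sp}.
$$
Up to a factor, $L$ is the fractional $p$-Laplacian. There is exactly one $\beta\in(0,\frac1{p-1})$ for which $(x_n)_+^{-\beta}$ solves $Lu=0$ in the upper half-space. With $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$, the problem is
\begin{equation}\label{main}
\begin{cases}
Lu=0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,\\
d(x)^{\beta}u(x)\to h(\xi)&\text{as }\Omega\ni x\to\xi\in\dd\Omega.
\end{cases}
\end{equation}
We call $h$ the \emph{trace} of $u$. The assumptions are
\begin{itemize}
\item $\Omega$ is a bounded domain of class $C^2$,
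\item $h\in C(\dd\Omega)$.
\end{itemize}

For exterior data the nonlinear theory follows the classical one. Lindgren and Lindqvist \cite{LL} proved Wiener's theorem: for bounded continuous data the upper and the lower Perron solutions agree. Perron's method was developed further in \cite{KKP} and \cite{BBK}, and the Wiener criterion was established in \cite{KLL}.

For $p=2$, problem \eqref{main} is uniquely solvable, see Abatangelo \cite{Ab} and Grubb \cite{Gr}. The same is true for Bellman--Isaacs operators \cite{DQT}. The case $p\ne2$ was taken up recently by Del Pezzo and Quaas \cite{DQ}, which is the work closest to ours. They proved existence and uniqueness when $h$ has a strict sign, and existence when $h\ge0$ or $p>\frac2{2-s}$. Existence in the remaining cases was left open, and uniqueness was named as the main open problem.

Our first theorem settles existence.

\begin{thm}[Perron]\label{exist}
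For all $s$, $p$ and $h$, problem \eqref{main} has a smallest solution $\underline\h_h$ and a largest solution $\overline\h_h$. They coincide for all $h$ in a dense $G_\delta$-subset of $C(\dd\Omega)$.
\end{thm}

Let us call $h$ \emph{resolutive} if $\underline\h_h=\overline\h_h$. The equation is variational, it obeys the comparison principle, the domain is smooth, and both Perron solutions attain the data at every boundary point. Nevertheless, Wiener's theorem is false.

\begin{thm}\label{fail}
Let $n\ge2$, $0<s<1$ and $p\neq2$. In every bounded $C^2$ domain there is an $h\in C(\dd\Omega)$ for which \eqref{main} has more than one solution. In fact, every continuous function that has a zero on $\dd\Omega$ is a uniform limit of such $h$.
\end{thm}

Thus, for $n\geq2$, \emph{problem \eqref{main} is well posed only in the linear case}, even in a ball. If $\dd\Omega$ is connected, the data of strict sign treated in \cite{DQ} form exactly the interior of the set of resolutive data.

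The idea is as follows. Seen from a distance, a rapidly oscillating trace $g$ acts like a constant $T(g)$, a nonlinear mean of $g$. Suppose that two oscillating traces differ only where both lie in $[-1,1]$, while their means lie below $-2$ and above $2$. Such an \emph{amplifier} lets us trade a gap between two boundary functions for a smaller gap, without bringing the solutions closer. Repeating this, we close the gap. We do not exhibit an amplifier. We prove that \emph{if there is none, then $T$ is a power mean} $\av{g^\gamma}^{1/\gamma}$. Small oscillations place $\gamma$ strictly on one side of $p-1$, and traces with zeros place it on the other side, unless $p=2$.

Superposing oscillations on widely separated scales is Wolff's idea \cite{W}; he used it to disprove Fatou's theorem for the $p$-Laplacian. The iteration also resembles convex integration. The rigidity step is related to the classical fact that homogeneous quasi-arithmetic means are power means \cite[Theorem 84]{HLP}. Throughout, we gain a sign by altering a function far away, a device from \cite{IMS} and \cite{LL}.

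Our data are not explicit and may change sign. We do not decide uniqueness for $n=1$, nor for $h\ge0$ with zeros. The longer calculations are collected in the last section.

\section{Preliminaries}
\paragraph{Notation.} In Sections 2--5, $\Omega$ is either a bounded $C^2$ domain or the half-space $H=\{x_n>0\}$. Near $\dd\Omega$, $Px$ is the nearest boundary point. We put
$$m=p-1,\qquad \mu=1-\beta m,\qquad U=d^{-\beta}\ \text{ in }\Omega,\qquad U=0\ \text{ outside }\Omega.$$
By \cite{BBZ} and \cite[Theorem A]{DQ}, the quantity
\begin{equation}\label{beta}
\frac1{sp}-\int_0^1\frac{(1-t^b)^m\,(t^{-bm}-t^{sp-1})}{(1-t)^{1+sp}}\,dt,\qquad 0<b<\frac1m,
\end{equation}
has the sign of $\beta-b$. Moreover $0<\mu<sp$, and $\beta=1-s$ if $p=2$. Note that
\begin{equation}\label{mass}
\int_{B_R\cap\{d<t\}}U^m\,dx\le CR^{n-1}t^\mu .
\end{equation}

\paragraph{Notion of solutions.} Sub- and supersolutions are understood in the local weak sense. A \emph{solution in $\Omega$} is a local weak solution of $Lu=0$, continuous in $\Omega$, with $|u|\le MU$ in $\R^n$ for some $M$. Its \emph{upper trace} at $\xi\in\dd\Omega$ is $\limsup_{x\to\xi}u/U$, and the lower trace is defined likewise. In $H$, \emph{periodic} means $1$-periodic in $x_1,\dots,x_{n-1}$. A \emph{pattern} is a continuous $1$-periodic function $g$ on $\R$, regarded as the function $g(x_1)$ on $\dd H$. Its average is $\av g$. We state only upper bounds, since $-u$ is a solution whenever $u$ is.

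\paragraph{Known results.} We use the following facts.
\begin{itemize}
\item[(A)] \emph{Comparison} \cite{LL,KKP}. Let $u$ be a subsolution and $v$ a supersolution in a bounded open set $D$. If $u\le v$ outside $D$ and $\limsup(u-v)\le0$ at $\dd D$, then $u\le v$. The proof, with the test function $(u-v-\e)_+$, also works for periodic functions in $D=\{x_n>\ell\}$ that tend to zero as $x_n\to\infty$.
\item[(B)] \emph{Interior estimates.} Let $\|u\|_*^m=\int|u|^m(1+|y|)^{-n-sp}dy$. A nonnegative subsolution in $B_1$ satisfies $u\le C_r\|u\|_*$ in $B_r$, $r<1$ (\cite{DKP}, with the usual absorption argument). If $Lu=f$ in $B_1$, then for some $\alpha_0>0$
$$\|u\|_{C^{\alpha_0}(B_{1/2})}\le C\bigl(\|u\|_{L^\infty(B_1)}+\|u\|_*+\|f\|_\infty^{1/m}\bigr),$$
see \cite{IMS}. If $f=0$, the same bound holds for the $C^{1,\alpha_0}$ norm. This is proved in \cite{GJS} for $2\le p<\frac2{1-s}$ and in the preprint \cite{LOS} for all $s,p$.
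\item[(C)] \emph{Touching} \cite{KKL}. Locally Lipschitz viscosity subsolutions are weak subsolutions, and weak solutions are viscosity solutions. In particular, if a solution in $H$ satisfies $u\le\kappa U$, with equality at a point of $H$, then $u=\kappa U$. (For $\kappa=0$ this is the strong maximum principle. A general version is in \cite{LW}.)
\item[(D)] For bounded $\Omega$ there is a positive solution with trace $1$ \cite[Theorem B]{DQ}. In $H$ this role is played by $U$.
\end{itemize}
By (B) and \eqref{mass}, solutions with a common $M$ form a compact family under locally uniform convergence. The same applies to the rescalings $r^\beta u(\xi+rx)$, $\xi\in\dd\Omega$. Their limits as $r\to0$ are solutions in a half-space. Locally uniform suprema of subsolutions with a common $M$ are subsolutions \cite{KKP}.

Finally, if $\tilde u=u$ near $x$, then
\begin{equation}\label{far}
L\tilde u(x)=Lu(x)-\int\bigl\{J(\tilde u(y)-u(x))-J(u(y)-u(x))\bigr\}K(x-y)\,dy,
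\end{equation}
also in the weak sense.

\section{Boundary Values and Barriers}

\begin{lemma}\label{expand}
Let $f=\eta U$ with $\eta\ge0$ bounded. Suppose that $\rho=d(x)$ is small, $\eta(x)>0$, and $|\nabla^j\eta|\le C\eta(x)\rho^{-j/2}$ in $B(x,\rho^{2/3})$ for $j=1,2$. Then
$$Lf(x)\le C'\rho^{\sigma-sp}f(x)^m,\qquad \sigma=\sigma(s,p)\in(0,sp).$$
If $\eta\le C\eta(x)$ everywhere, the same bound holds for $|Lf(x)|$.
\end{lemma}
\begin{proof}
Rotate so that $\nabla d(x)=e_n$. We compare $F(z)=f(x+\rho z)/f(x)$ with $F_0(z)=(1+z_n)_+^{-\beta}$, for which $LF_0(0)=0$.

In $B_{1/2}$ the two differ by $O(\rho^{1/2})$ in $C^2$, and $\nabla F_0(0)\ne0$. Under these conditions the principal values over $B_{1/2}$ differ by at most a positive power of the $C^2$ distance \cite[Lemma 2.3]{DQ}.

For $\frac12\le|z|\le\rho^{-1/8}$, the rescaled signed distance is $1+z_n+O(\rho^{3/4})$. Hence $F=(1+O(\rho^{3/8}))F_0$ off the strip $|1+z_n|<\rho^{1/4}$. By \eqref{mass} the strip contributes $O(\rho^{\mu/4})$.

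The region $|z|>\rho^{-1/8}$ contributes $O(\rho^{sp/8})$ to $LF_0(0)$. Since $F\ge0$, it contributes at most $C\rho^{sp/8}$ to $LF(0)$. If $\eta\le C\eta(x)$, this bound is two-sided by \eqref{mass}.
\end{proof}

Barriers cannot be added. We bend $f$ instead, and the exterior of $\Omega$ then yields a strict sign. The constant below is independent of $\ell$.

\begin{prop}[Barriers]\label{barrier}
Given $M\geq1$ and $\e\in(0,1)$, there is a $\theta>0$ with the following property. Let $\xi\in\dd\Omega$, $r\le r_\Omega$, $\ell>0$ and $|a|\le M$. Suppose that $|u|\le MU$, that $u$ is continuous at the points of $\{d\ge\ell\}$, and that $u$ is a subsolution in $\{d>\ell\}\cap B_r(\xi)$. If
$$u\le aU\quad\text{in }\{d\le\ell\}\cap B_r(\xi),$$
then $u\le(a+\e)U$ in $B_{\theta r}(\xi)$.
\end{prop}
\begin{proof}
Rescale so that $\xi=0$ and $r=1$. Fix $\delta\in(0,1)$ with $\beta\delta<\sigma$, and let $\Lambda\ge1$. Write $\rho=d(x)$, and recall that $\int_{\R^n\setminus\Omega}K(x-y)\,dy\ge c\rho^{-sp}$.

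\medskip\noindent{\bf The case $a\ge0$.} Take a smooth $\eta\ge a+\e/2$, equal to $a+\e/2$ in $B_{1/4}$ and to $M+1$ outside $B_{1/2}$. Put $f=\eta U$ and $w=\psi(f)$, where $\psi(t)=t+\Lambda t^{1-\delta}$. By concavity
$$w(x)-w(y)\ge\psi'(f(x))\bigl(f(x)-f(y)\bigr).$$
If $y\notin\Omega$ and $f(x)\ge1$, the left side is at least $1+\frac\delta2f(x)^{-\delta}$ times the right side. Lemma \ref{expand} gives
$$Lw\ge\bigl(f\psi'(f)\bigr)^m\rho^{-sp}\bigl(c\rho^{\beta\delta}-C\rho^\sigma\bigr)\ge0$$
for $\rho<\rho_0$, where $\rho_0$ does not depend on $\Lambda$. Choose $\Lambda$ so that $w\ge MU$ where $d\ge\rho_0$. Comparison in $\{\ell<d<\rho_0\}\cap B_{2/3}$ gives $u\le w$, and $w\le(a+\e)U$ near $0$.

\medskip\noindent{\bf The case $a<0$.} Now $u_+$ is a subsolution in all of $B_1$, so that $u\le C_0$ in $B_{3/4}$ by (B). With $k>\max(2,2\beta)$, put
\begin{gather*}
f=|a|(1-4|x|^2)_+^k\,U,\qquad\psi(t)=(t-\Lambda^\delta t^{1-\delta})_+,\\
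w=\psi(f)-\Lambda\mathbf 1_\Omega-MU\mathbf 1_{\R^n\setminus B_{3/4}}.
\end{gather*}
Let $x\in\Omega\cap B_{2/3}$. The last term of $w$ adds at most $C(1+\psi(f(x))^m)$ to $Lw(x)$.

If $f(x)\le\Lambda$, then $\psi(f)$ has a minimum at $x$, and $Lw(x)\le C-c\rho^{-sp}$ in the viscosity sense. If $f(x)>\Lambda$, then $1-4|x|^2\ge c\rho^{1/2}$, so Lemma \ref{expand} applies. The function $\psi$ is convex, and for $t>\Lambda$ we have $\delta\le\psi'\le1$ and $t\psi'-\psi\ge\delta t^{1-\delta}$. As in the first case,
$$Lw(x)\le f(x)^m\rho^{-sp}\bigl(C\rho^\sigma-c\rho^{\beta\delta}\bigr).$$
Thus $w$ is a subsolution where $\rho<\rho_0$, with $\rho_0$ independent of $\Lambda$. Choose $\Lambda\ge C_0$ so that $f\le\Lambda$ where $d\ge\rho_0$. By comparison $-u\ge w$, and $w\ge(|a|-\e)U$ near $0$.
\end{proof}

Consequently, \emph{a bound for the upper traces on a boundary ball passes to limits of solutions with a common $M$}, and to limits of their rescalings.

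A closed set $\Sigma\subset\dd\Omega$ is \emph{porous} if every small boundary ball contains a boundary ball of comparable radius that misses $\Sigma$. Such sets may be ignored.

\begin{lemma}\label{porous}
Let $h$ be continuous. If a solution has upper trace $\le h$ off a porous set, then it has upper trace $\le h$ everywhere.
\end{lemma}
\begin{proof}
Suppose that the upper trace at $\xi$ is $\kappa>h(\xi)$, realized along $x_j\to\xi$. Rescale at $Px_j$ with $r=d(x_j)$. A limit lies below $\kappa U$ and touches it, so it equals $\kappa U$ by (C). By porosity and Proposition \ref{barrier}, its upper trace is $\le h(\xi)$ on some boundary ball. This is a contradiction.
\end{proof}

A sufficiently thin layer next to the boundary may also be ignored.

\begin{lemma}\label{layer}
Given $M\ge1$ and $\e\in(0,1)$, there is a $\theta\in(0,\frac14)$ with the following property. Let $u$ be a solution with $|u|\le MU$. Let $|a|\le M$, let $E\subset\dd\Omega$ be a Borel set, and let $\ell$ be small (arbitrary if $\Omega=H$). Suppose that $u\le aU$ where $Px\in E$ and $\theta\ell\le d\le\ell$. Replace $u$ by $(a+\e)U$ where $Px\in E$ and $d<\ell/2$. Then the new function is a subsolution in $\{d>\ell\}$.
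\end{lemma}
\begin{proof}
In \eqref{far} we have $|u(x)|\le MU(y)$. The expression in braces is therefore $\ge cU(y)^m$ if $\theta\ell\le d(y)<\ell/2$, and $\ge-CU(y)^m$ if $d(y)<\theta\ell$. Along each normal segment the kernel and the volume element vary by bounded factors. The segment thus contributes at least a positive multiple of $c-C\theta^\mu$.
\end{proof}

\section{Perron's Method}

\begin{proof}[Proof of Theorem \ref{exist}]
Take Lipschitz functions $h_\ell$ converging uniformly, as $\ell\to0$, to a continuous extension of $h$. Solve $Lu_\ell=0$ in the smooth set $\{d>\ell\}$ with exterior data $h_\ell U$. The solution is continuous in $\Omega$ \cite{KKP,KLL}, and $|u_\ell|\le MU$ by (A) and (D). A subsequence converges to a solution in $\Omega$. By Proposition \ref{barrier} its trace is $h$.

Let $v_c$ be any solution with trace $h+c$. By (A), $v_c$ increases with $c$. The limits
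$$\overline\h_h=\lim_{c\searrow0}v_c,\qquad\underline\h_h=\lim_{c\nearrow0}v_c$$
are solutions with trace $h$, and
\begin{equation}\label{largest}
\text{every solution with upper trace $\le h$ lies below }\overline\h_h.
\end{equation}
(Equivalently, $\overline\h_h$ is the infimum of the supersolutions that vanish outside $\Omega$ and have lower trace $>h$.)

For fixed $x$, the gap $\overline\h_h(x)-\underline\h_h(x)$ is upper semicontinuous in $h$. Along a line $h+c$ it is positive for at most countably many $c$, by monotonicity. Letting $x$ run through a countable dense set, we see that the resolutive data form a dense $G_\delta$.
\end{proof}

By compactness, if $h_j\to h$ uniformly and $h$ is resolutive, then all solutions with traces $h_j$ converge to $\h_h:=\overline\h_h$.

\paragraph{The half-space.} From now on $n\ge2$. For a pattern $g$ the same construction works in $H$, with periodic $u_\ell$ in the slabs $\ell<x_n<1/\ell$. It gives periodic solutions $\underline\h_g\le\overline\h_g$. Property \eqref{largest} holds also for non-periodic solutions. Indeed, the supremum of the horizontal integer translates of such a solution is a periodic subsolution, whose upper trace is $\le g$ by Proposition \ref{barrier}.

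\begin{lemma}\label{limit}
For a periodic solution $u$ in $H$, the quotient $u/U$ converges uniformly to a constant $T(u)$ as $x_n\to\infty$. If periodic solutions $u_j$ with a common $M$ converge to $u$, then $T(u_j)\to T(u)$.
\end{lemma}
\begin{proof}
Lemma \ref{layer}, followed by comparison with multiples of $U$, shows that
\begin{equation}\label{up}
|u/U-a|\le\e\ \text{ for }\theta\ell\le x_n\le\ell\quad\Longrightarrow\quad|u/U-a|\le2\e\ \text{ for }x_n\ge\ell.
\end{equation}
Let $\kappa=\limsup_{x_n\to\infty}u/U$, and rescale along a sequence of points realizing $\kappa$. By (C) the limit is $\kappa U$. By periodicity, the hypothesis of \eqref{up} then holds with $a=\kappa$ for some $\ell$. It is stable under locally uniform convergence, with $2\e$ in place of $\e$. Both assertions follow.
\end{proof}

We define the \emph{nonlinear means}
$$T^+(g)=T(\overline\h_g),\qquad T^-(g)=T(\underline\h_g).$$
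They are positively homogeneous, invariant under translations of $g$, and they reproduce constants. Moreover $T^-\le T^+$ and $T^+(-g)=-T^-(g)$. If $g<\tilde g$ everywhere, then $T^+(g)\le T^-(\tilde g)$. For $g>0$, comparison with $(1+\delta)\underline\h_g$ shows that $\overline\h_g=\underline\h_g$. We write $T(g)$ whenever the two means agree.

The next proposition is proved in Section \ref{calc}. Here and below $\mathsf c(y)=\cos2\pi y$ and $\mathsf k=2\mathsf c_+$.

\begin{prop}\label{est}
Let $p\ne2$.
\begin{itemize}
\item[(i)] If $0<g\le\tilde g$ and $g\not\equiv\tilde g$, then $T(g)<T(\tilde g)$.
\item[(ii)] If $\|g-1\|_\infty\le\e$ and $\e$ is small, then $|T(g)-\av g|\le C\e^2$. For $g=1+\e\mathsf c$ with small $\e>0$,
$$(p-2)\bigl(T(g)^m-\av{g^m}\bigr)>0.$$
\item[(iii)] For $0<\e\le1$ there is a $\tau(\e)>0$ such that $T^-(\mathsf c+\e\mathsf c_++\delta)\ge\tau(\e)$ for all $\delta>0$. If $p<2$ and $q>1/m$, one may take $\tau(\e)\ge\e^q$ for small $\e$.
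\item[(iv)] If $p>2$, then $T(\max\{\mathsf k,t\})\ge T^-(\mathsf k)+ct^m$ for small $t>0$.
\end{itemize}
\end{prop}

\section{Oscillating Boundary Values}
By \emph{cells} we mean disjoint relatively open sets $O_i\subset\dd\Omega$, locally finite in number, whose union has a porous complement.

\begin{prop}\label{homog}
Let $h$ be continuous, and let $u_N$ be solutions with a common $M$ and continuous traces $h_N$. Suppose that every cell $O_i$ is of one of two kinds:
\begin{itemize}
\item $h_N=h$ on $O_i$;
\item on each compact subset of $O_i$, $h_N(x)=g_i(Nx\cdot\nu_i)$ for large $N$. Here $g_i$ is a pattern with $T^+(g_i)\le h$ on $O_i$, and the unit vector $\nu_i$ is nowhere normal to $\dd\Omega$ on $\overline{O_i}$.
\end{itemize}
Then every limit point of $(u_N)$ has upper trace $\le h$.
\end{prop}
\begin{proof}
By Proposition \ref{barrier} and Lemma \ref{porous}, it suffices to treat a closed boundary ball $E$ in a cell of the second kind. Rescale $u_N$ with $r=1/N$ at arbitrary points of $E$. By Proposition \ref{barrier}, every limit is a solution in $H$ with trace $g_i$, after a rigid motion and a dilation by a bounded factor. Hence it lies below $\overline\h_{g_i}$.

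Let $\e>0$. By compactness and Lemma \ref{limit}, there is an $R$ such that, for each fixed $\theta$ and all large $N$,
$$u_N\le(T^+(g_i)+\e)U\qquad\text{where}\quad Px\in E,\quad \frac RN\le d\le\frac R{\theta N}.$$
Apply Lemma \ref{layer} with $\ell=R/(\theta N)$, and then Proposition \ref{barrier} to the modified function. We obtain $u_N\le(T^+(g_i)+3\e)U$ at all points with $d\ge\ell$ in a fixed ball around the centre of $E$. Let $N\to\infty$ and then $\e\to0$.
\end{proof}

\section{The Failure of Wiener's Resolutivity Theorem}
Let $p\ne2$. A pair of continuous functions is \emph{$t$-admissible} if, at every point, the two values are equal or both lie in $[-t,t]$. Let $G$ be the set of $(a,b)\in\R^2$ for which there is a $1$-admissible pair of patterns $(g^-,g^+)$ with
$$T^+(g^-)<a,\qquad b<T^-(g^+).$$
The set $G$ is open and contains $(-1,1)^2$. It is preserved when $a$ is increased or $b$ is decreased, under $(a,b)\mapsto(-b,-a)$, and under multiplication by $\lambda\in(0,1]$.

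\emph{It contains the diagonal.} Indeed, let $a\ge1$ and $g=a(\mathsf k+\delta)/T(\mathsf k+\delta)$. Then $T(g)=a$, and $0<\min g<1$ for small $\delta$ by Proposition \ref{est}(iii). Lower and raise $g$ slightly near its minimum, and use Proposition \ref{est}(i).

\begin{lemma}\label{closure}
If a pair of patterns $(g^-,g^+)$ takes its values in $G$, then $(a,b)\in G$ whenever $a>T^+(g^-)$ and $b<T^-(g^+)$.
\end{lemma}
\begin{proof}
Divide a period into finitely many intervals, each having a $1$-admissible pair with $T^+(g_i^-)<g^-$ and $T^-(g_i^+)>g^+$ on it. On these intervals put $h_N^\pm(y)=\chi_N(y)g_i^\pm(Ny)$, where the continuous cut-offs $\chi_N\in[0,1]$ vanish at the endpoints and are eventually $1$ on compact subsets. The patterns $h^\pm_N$ form a $1$-admissible pair. Proposition \ref{homog}, \eqref{largest} and Lemma \ref{limit} give $\limsup T^+(h_N^-)\le T^+(g^-)$. In the same way $\liminf T^-(h_N^+)\ge T^-(g^+)$.
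\end{proof}

\begin{prop}[An amplifier]\label{amp}
The point $(-2,2)$ belongs to $G$.
\end{prop}
\begin{proof}
Suppose not. Put
$$\varphi(a)=\sup\{b:(a,b)\in G\},\qquad\bar\varphi(a)=\varphi(a+0).$$
Then $\varphi$ is nondecreasing and lower semicontinuous, and $\varphi(a)-a$ has a positive lower bound on bounded sets. For $a>0$ the quotient $\varphi(a)/a$ is nonincreasing.

\medskip\noindent{\bf Step 1: the growth of $\varphi$.} Let $\lambda>0$, $0<\e\le1$ and $\varphi(\lambda)>(1+\e)\lambda$. For small $\delta>0$ the pair
$$\lambda\,(\mathsf c-\e\mathsf c_--\delta,\ \mathsf c+\e\mathsf c_++\delta)$$
takes its values in $G$. Its first member is a translate of minus the second. By Lemma \ref{closure} and Proposition \ref{est}(iii), we must have $\lambda\tau(\e)\le2$. Hence $\varphi$ is finite, and
\begin{equation}\label{growth}
\frac{\varphi(\lambda)}\lambda\to1\quad\text{as }\lambda\to\infty.
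\end{equation}
If $p<2$ we get more:
\begin{equation}\label{growth2}
\frac{\varphi(\lambda)}\lambda\le1+C_\kappa\lambda^{-\kappa}\qquad\text{for }\lambda\geq1\text{ and every }\kappa<m.
\end{equation}
The two monotonicity properties show that $\varphi$ is continuous on $(0,\infty)$.

\medskip\noindent{\bf Step 2: a new scale.} Put $a_1=1$ and $a_{j+1}=\varphi(a_j)$, so that $a_j\nearrow\infty$. Let $Y$ be the odd, piecewise linear function with $Y(a_j)=j$. By \eqref{growth},
\begin{equation}\label{Ygrow}
Y(\lambda a)-Y(\lambda b)\to\infty\quad(a>b),\qquad\frac{Y(\lambda)}{\log\lambda}\to\infty,\qquad\text{as }\lambda\to\infty.
\end{equation}
Both $\varphi$ and $\bar\varphi$ map $[a_j,a_{j+1}]$ into $[a_{j+1},a_{j+2}]$. By the symmetry of $G$, $b<\varphi(a)$ if and only if $-a<\varphi(-b)$. Therefore $a>-a_{j+1}$ implies $\varphi(a)>-a_j$, and $a<-a_{j+1}$ implies $\bar\varphi(a)<-a_j$. An orbit crosses $[-1,1]$ in a bounded number of steps. Thus the iterates satisfy, for all $a\in\R$ and $k\geq0$,
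\begin{equation}\label{orbit}
Y(a)+k-C_1<Y(\varphi^k(a))\le Y(\bar\varphi^k(a))\le Y(a)+k+C_1.
\end{equation}

Let $\Delta_j=a_{j+1}-a_j$. Then $\Delta_{j+1}/\Delta_j\le a_{j+1}/a_j\to1$. Since $\sum\Delta_j=\infty$, we have $\limsup_k\Delta_{k+l}/\Delta_{k-l}\ge1$ for each $l$. Along a suitable sequence of indices $k$, it follows that $\Delta_{k+j}/\Delta_k\to1$ for every $j\in\mathbb Z$. Along this sequence
$$Y^{-1}(k+t)=a_k+(t+o(1))\Delta_k$$
locally uniformly in $t$, and $\Delta_k=o(a_k)$. The first part of Proposition \ref{est}(ii) now gives, for every pattern $f$,
\begin{equation}\label{farout}
Y\bigl(T(Y^{-1}(k+f))\bigr)=k+\av f+o(1).
\end{equation}

\medskip\noindent{\bf Step 3: in this scale $T^\pm$ are almost averages.} For a bounded, lower semicontinuous, periodic $f$, let $T_*(f)$ be the supremum of $T^+(g)$ over all patterns $g<f$. We claim that
\begin{equation}\label{subsym}
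T_*(\varphi\circ f)\le\bar\varphi(T_*(f)).
\end{equation}
Let $\tilde g<\varphi\circ f$. Approximating $f$ from below and using compactness, we find a pattern $g<f$ and a $\delta>0$ with $\tilde g+\delta<\varphi\circ g$. Lemma \ref{closure}, applied to $(g,\tilde g+\delta)$, gives
$$T^+(\tilde g)\le T^-(\tilde g+\delta)\le\bar\varphi(T^+(g)).$$
This proves \eqref{subsym}.

Now let $g$ be any pattern. Iterating \eqref{subsym} and using \eqref{orbit}, we obtain for large $k$
$$T\bigl(Y^{-1}(k+Y(g)-C_1)\bigr)\le T_*(\varphi^k\circ g)\le\bar\varphi^k(T^-(g)).$$
By \eqref{farout} and \eqref{orbit}, $\av{Y(g)}-2C_1\le Y(T^-(g))$. The same inequality for $-g$ bounds $Y(T^+(g))$ from above. Thus
\begin{equation}\label{quasi}
\bigl|Y(T^\pm(g))-\av{Y(g)}\bigr|\le2C_1\qquad\text{for every pattern }g.
\end{equation}
Replacing $g$ by $\lambda g$ and using \eqref{Ygrow}, we see that $T^+=T^-$.

\medskip\noindent{\bf Step 4: $T$ is a power mean.} Let $g>0$ be nonconstant with $T(g)=1$. By \eqref{quasi},
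\begin{equation}\label{renew}
\av{Y(\lambda g)}=Y(\lambda)+O(1).
\end{equation}
Proposition \ref{est}(i) gives $\max g>1$. Hence $Y((1+c)\lambda)\le CY(\lambda)$ for $\lambda\geq1$, and
$$\gamma=\limsup_{\lambda\to\infty}\frac{\log Y(\lambda)}{\log\lambda}$$
is finite. Since $Y$ is increasing, $\gamma$ is the abscissa of convergence of $I(z)=\int_1^\infty Y(\lambda)\lambda^{-z-1}d\lambda$. From \eqref{renew},
$$\bigl(\av{g^z}-1\bigr)I(z)=E(z),\qquad\operatorname{Re}z>\gamma,$$
where $E$ is holomorphic for $\operatorname{Re}z>0$ and $E(z)=O(1/z)$ as $z\searrow0$.

Suppose that $\gamma=0$. By \eqref{Ygrow}, $z^2I(z)\to\infty$ as $z\searrow0$, which forces $\av{\log g}=0$. Then $T$ is the geometric mean, and $T(\mathsf k+\delta)\to0$ as $\delta\to0$. This contradicts Proposition \ref{est}(iii).

So $\gamma>0$. By Landau's theorem, the Mellin integral of a nonnegative function has no holomorphic continuation to the real point on its line of convergence. Therefore $\av{g^\gamma}=1$. In other words,
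\begin{equation}\label{power}
T(g)=\av{g^\gamma}^{1/\gamma}
\end{equation}
for all patterns $g>0$. Since $T^+(g)=\lim_{\delta\searrow0} T(g+\delta)$, the formula holds for $g\ge0$ too.

\medskip\noindent{\bf Step 5: no exponent fits.} If $p<2$, then \eqref{growth2} gives $a_{j+1}^\kappa-a_j^\kappa\le C_\kappa$ for $0<\kappa<m$. Hence $\gamma\ge m$.

If $p>2$, then \eqref{power} gives $T(\max\{\mathsf k,t\})\le T(\mathsf k)+Ct^\gamma$. Hence $\gamma\le m$, by Proposition \ref{est}(iv).

In both cases Jensen's inequality yields $(p-2)(T(g)^m-\av{g^m})\le0$ for all $g>0$. This contradicts Proposition \ref{est}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Let $h_*\in C(\dd\Omega)$ have a zero, and suppose that all functions in a neighbourhood of $h_*$ are resolutive. Fix a $1$-admissible pair of patterns with $T^+(g^-)<-2$ and $T^-(g^+)>2$. Put $t_j=(2/3)^jt_0$, where $t_0>0$ is small.

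Lowering and raising $h_*$ near its zero, we obtain a $t_0$-admissible pair $h_0^-\le h_0^+$ of distinct functions within distance $t_0$ of $h_*$. There are then $x_0\in\Omega$ and $c_0>0$ such that
\begin{equation}\label{gap}
\h_{h_j^+}(x_0)-\h_{h_j^-}(x_0)>c_0
\end{equation}
for $j=0$. We construct $t_j$-admissible pairs $h_j^\pm$ satisfying \eqref{gap} and
$$\|h_{j+1}^\pm-h_j^\pm\|_\infty\le Ct_j,$$
where $C$ depends only on $g^\pm$. For small $t_0$, all the data below are therefore resolutive.

Given $h_j^\pm$, cut $\dd\Omega$ into cells by finitely many small spheres. Call a cell \emph{active} if $h_j^+\ne h_j^-$ somewhere in it. If the cells are small enough, then $|h_j^\pm|\le\frac43t_j=2t_{j+1}$ on the active ones, and each cell has a direction $\nu_i$ as in Proposition \ref{homog}. On an active cell $O_i$ put
$$H_N^\pm=(1-\chi_N)\,h_j^++\tilde\chi_N\,t_{j+1}\,g^\pm(Nx\cdot\nu_i).$$
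Here $\chi_N,\tilde\chi_N\in C_0(O_i)$ have values in $[0,1]$, $\chi_N=1$ on the support of $\tilde\chi_N$, and $\tilde\chi_N$ is eventually $1$ on compact subsets. Off the active cells put $H_N^\pm=h_j^+$.

The pair $H_N^\pm$ is continuous and $t_{j+1}$-admissible, and $|H_N^\pm-h_j^\pm|\le Ct_j$. On the active cells $T^+(t_{j+1}g^-)\le h_j^-$ and $T^-(t_{j+1}g^+)\ge h_j^+$. By Proposition \ref{homog} and \eqref{largest},
$$\limsup_{N\to\infty}\h_{H_N^-}(x_0)\le\h_{h_j^-}(x_0),\qquad\liminf_{N\to\infty}\h_{H_N^+}(x_0)\ge\h_{h_j^+}(x_0).$$
So $h_{j+1}^\pm=H_N^\pm$ satisfies \eqref{gap} when $N$ is large.

The sequences $h_j^+$ and $h_j^-$ converge uniformly to the same resolutive function $h$. Both terms in \eqref{gap} then tend to $\h_h(x_0)$, which is impossible.
\end{proof}

\section{Calculations in the Half-Space}\label{calc}
It remains to prove Proposition \ref{est}. Here $\Omega=H$, $d=x_n$ and $Q=(0,1)^n$.

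\subsection{Strict Monotonicity}
Part (i) follows from the next lemma, whose quantitative form is needed for part (iv).

\begin{lemma}\label{transport}
Let $u\ge0$ be a periodic solution with $T(u)>0$, and let $a>0$. There is a $c=c(u,a)>0$ with the following property. If $v\ge u$ is a periodic solution, $0<\e\le1$, and
$$\int_Q\bigl\{J(v-\alpha)-J(u-\alpha)\bigr\}\,dy\ge\e\qquad\text{for all }\alpha\in[0,a],$$
then $T(v)\ge T(u)+c\,\e^{\max(1,1/m)}$.
\end{lemma}
\begin{proof}
By Lemma \ref{limit} and the $C^{1,\alpha_0}$ estimate, $R^\beta u(Rx)\to T(u)U$ in $C^1_{loc}(H)$. Fix $R>1$ so that $u\le a/2$ for $d\ge R$ and $\dd_nu<0$ for $R\le d\le3R$. For a large fixed $\Lambda$ and all small $\kappa>0$, the function
$$w(x)=(1+\kappa)\,u(x+\Lambda\kappa e_n)$$
satisfies $w\le u$ for $R\le d\le2R$.

Replace $w$ by $v$ in $\{x_n<R\}$. We apply \eqref{far} at a point $x$ with $x_n>2R$, and write $\alpha=w(x)\in[0,a]$. Put $F(t)=J(t-\alpha)-J(-\alpha)$. Then
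$$|F((1+\kappa)t)-F(t)|\le C\kappa^{\min(1,m)}(1+t)^m\qquad(t\ge0).$$
Moving the translation onto the kernel, we find that
$$\Bigl|\int_{y_n<R}\{F(w)-F(u)\}K(x-y)\,dy\Bigr|\le C\kappa^{\min(1,m)}x_n^{-1-sp}.$$
By periodicity, $\int_{y_n<R}\{F(v)-F(u)\}K(x-y)\,dy\ge c\e x_n^{-1-sp}$. If $\kappa^{\min(1,m)}$ is a small multiple of $\e$, the modified function is thus a subsolution in $\{x_n>2R\}$. By (A) it lies below $v$, so that $T(v)\ge(1+\kappa)T(u)$.
\end{proof}

\subsection{Small Oscillations}
We prove part (ii) by a ground state substitution, cf.\ \cite{FS}. Let $\|g-1\|_\infty\le\e$, and write the solution as
$$u=\eta U,\qquad v=\eta^m,\qquad z=v-1.$$
By comparison $|\eta-1|\le\e$. By (B) and interpolation, $\lambda:=\e+\sup d|\nabla\eta|$ tends to $0$ with $\e$, uniformly in $g$.

For two points of different heights, the indices $1$ and $2$ denote values at the lower and the upper point, and $[f]=f_1-f_2$. The sign $\iint$ means integration against $K$ over such pairs in $H\times H$, per period.

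\paragraph{The linearized equation.} Let $B(f,\psi)$ be the integral of $|[U]|^{p-2}[f][\psi]$ against $K$ over all pairs in $\R^n\times\R^n$, per period. We use periodic Lipschitz test functions $\psi$, supported in slabs $0<r\le x_n\le R$. Clearly $B(U,\psi)=0$. The substitution $t\mapsto1/t$ shows that the operator of $B$ takes $(x_n)_+^a$ to a power of $x_n$ times
$$\frac1{sp}+\int_0^1\frac{(t^{-\beta}-1)^{p-2}(1-t^a)(1-t^{a'})}{(1-t)^{1+sp}}\,dt,\qquad a+a'=sp-1+\beta(p-2).$$
This is symmetric in $a,a'$, and it vanishes for $a=-\beta$. Hence also
$$B(W,\psi)=0,\qquad W=(x_n)_+^{sp-\mu}.$$

For pairs in $H$ put
\begin{gather*}
D=[U]>0,\qquad\omega=U_1W_2-U_2W_1\asymp DW_2,\qquad\Rm=J([u])-D^{p-2}[Uv],\\
\E=\bigl(D+U_2|[\eta]|\bigr)^{p-2}\,U_1W_2\,[\eta]^2 .
\end{gather*}
Note that $-[W]\asymp DW_2/U_1$. The remainder corresponding to $\Rm$ vanishes when one point lies outside $H$.

Call a pair \emph{good} if $\zeta:=U_2[\eta]/D$ satisfies $|\zeta|\le\frac12$, and \emph{bad} otherwise. We have
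$$\frac{\Rm}{D^m}=\Bigl(J(\eta_1+\zeta)-\eta_1^m-m\eta_1^{m-1}\zeta\Bigr)+\zeta\Bigl(m\eta_1^{m-1}-\frac{[\eta^m]}{[\eta]}\Bigr).$$
On good pairs, Taylor's formula shows that both terms have the sign of $p-2$, and that their sizes are $\zeta^2$ and $\zeta[\eta]$. On bad pairs $U_1\asymp U_2$, $W_1\asymp W_2$ and $|\Rm|\le CD^m(|\zeta|^m+|\zeta|)$. Therefore
\begin{equation}\label{rem}
-(p-2)\Rm[W]\asymp\frac{U_2}{U_1}\,\E\ \text{ on good pairs},\qquad|\Rm[W]|\le C\E\ \text{ on all pairs}.
\end{equation}

\paragraph{Two identities.} Let $\chi_0$ be smooth and nondecreasing, $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi=\chi_0(d/r)-\chi_0(d/R)$. The number
$$c_1=-\iint D^{p-2}\omega\,[\chi_0(d/r)]$$
is positive and finite, and by scaling it does not depend on $r$. In the integrals containing $[\chi]$ we rescale by $r$ and by $R$, and let $r\to0$, $R\to\infty$. Then $\eta_1$ and $\eta_2$ tend to a common value, which is the local value of $g$ at the lower end and $T(g)$ at the upper end. The bound on $d|\nabla\eta|$ justifies dominated convergence.

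First, test the equation for $u$ with $Wz\chi$, and subtract
$$B\bigl(U,(z+\tfrac12z^2)W\chi\bigr)+B\bigl(W,\tfrac12z^2U\chi\bigr)=0.$$
The terms involving the exterior of $H$ cancel. What remains is $\iint(\chi_1F_1+\chi_2F_2)=0$, where
\begin{align*}
F_1&=W_1z_1\bigl(J([u])-v_1D^m\bigr)+\tfrac12z_1^2D^{p-2}\omega,\\
F_2&=-W_2z_2\bigl(J([u])-v_2D^m\bigr)-\tfrac12z_2^2D^{p-2}\omega.
\end{align*}
Using $[Uv]=v_1D+U_2[z]=v_2D+U_1[z]$, we compute
$$F_1+F_2=\tfrac12D^{p-2}\omega[z]^2+W_1[z]\Bigl(J(\eta_1D+U_2[\eta])-J(\eta_1D)\Bigr)+z_2\Rm[W].$$
The sum of the first two terms is comparable to $\E$, and the third is $O(\e)\E$. Passing to the limit in $\iint\chi_1(F_1+F_2)=\iint[\chi]F_2$, we obtain
\begin{equation}\label{energy}
\iint\E\asymp\av{(g^m-1)^2}-\bigl(T(g)^m-1\bigr)^2.
\end{equation}

Second, test with $W\chi$ and subtract $B(W,Uv\chi)=0$. This gives
$$\iint D^{p-2}(v_1U_1W_2-v_2U_2W_1)[\chi]+\iint\Rm\bigl(\chi_1[W]+W_2[\chi]\bigr)=0.$$
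In the limit,
\begin{equation}\label{second}
c_1\bigl(T(g)^m-\av{g^m}\bigr)=-\iint\Rm[W].
\end{equation}
By \eqref{rem} and \eqref{energy}, this is $O(\e^2)$. The first assertion of (ii) follows.

For $g=1+\e\mathsf c$ we have $\iint\E>0$. In view of \eqref{rem} and \eqref{second}, the second assertion follows from two estimates:
\begin{equation}\label{two}
\iint_{\rm bad}\E\le C\lambda^m\iint\E,\qquad\iint\E\le C\iint_{d_2\le Ad_1}\E\quad\text{for a fixed }A.
\end{equation}

\paragraph{The bad pairs.} For $r\in2^{\mathbb Z}$, let $\Gamma_r(x)^2$ be the mean of $(\eta(x)-\eta(y))^2$ over $y\in B(x+10re_n,3r)$. Put $t_r=\min(1,r/d)$. Then $\Gamma_r\le C\lambda t_r$. For such pairs $(x,y)$ we have $D\asymp t_rU(x)$ and $W(y)\ge W(x)$, so that
$$\sum_r\int U^mW\,t_r^{p-2}\,\Gamma_r^2\,r^{-sp}\,dx\le C\iint\E.$$
Consider a bad pair whose distance lies in $(r,2r]$. The two averaging balls contain a common ball of radius $r$. Hence $|[\eta]|\le C\Gamma_r(x)$ for one of the two points $x$. Since the pair is bad, the heights are comparable and differ by at most $Cd(x)\Gamma_r(x)$, and $\E\le CU^mW\Gamma_r^p$ at $x$. Therefore
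$$\iint_{\rm bad}\E\le C\sum_r\int U^mW\,\Gamma_r^{p+1}\,\frac dr\,r^{-sp}\,dx.$$
As $\Gamma_r^m\,d/r\le C\lambda^mt_r^{p-2}$, the first estimate in \eqref{two} follows.

\paragraph{The distant pairs.} Let $X=\iint_{d_2>Ad_1}U_1^mW_2[\eta]^2$. It is finite and comparable to the integral of $\E$ over these pairs. Let $Z$ be the integral of $\E$ over the other pairs.

Denote the lower point by $x=(x',d)$ and the upper one by $y$. We insert the point $\tilde x=(x'+d\sigma',td)$, averaging over $|\sigma'|<1$ and $2<t<3$:
$$[\eta]^2\le(1+\delta)\bigl(\eta(\tilde x)-\eta(y)\bigr)^2+C_\delta\bigl(\eta(x)-\eta(\tilde x)\bigr)^2.$$
In the first term use $U(x)^mdx=t^{-\mu}U(\tilde x)^md\tilde x$ and $K(x-y)\le(1+C/A)K(\tilde x-y)$. In the second use $\int_{y_n>Ad}W(y)K(x-y)\,dy\le CW(x)d^{-sp}$. We get
$$X\le(1+\delta)(1+C/A)\,2^{-\mu}X+C_\delta Z.$$
For small $\delta$ and large $A$ this gives $X\le CZ$. Part (ii) is proved.

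\subsection{A Trace with Mean Zero}
We prove part (iii). Let $u_0$ be a limit of the approximations $u_\ell$ with data $\mathsf cU$. It has trace $\mathsf c$, and $u_0(x+e_1/2)=-u_0(x)$. In particular, $J(u_0)$ has mean zero in $x_1$. Repeated integration by parts in this variable gives, for every $N$,
\begin{equation}\label{cancel}
\Bigl|\int_{y_n<R}J(u_0(y))K(x-y)\,dy\Bigr|\le C_NR^{-N}x_n^{-1-sp},\qquad x_n\ge2R\ge2.
\end{equation}

\paragraph{Decay.} We claim that $|u_0|\le Cd^{-N}$ for $d\ge1$, with some $N>1/m$ if $p>2$ and with every $N$ if $p<2$.

The bound holds for $N=\beta$. Suppose that it holds for $N$, where $N<1/m$ if $p>2$. Replace $u_0$ by $0$ in $\{x_n<R\}$. The new function is $O(R^{-N})$. By \eqref{far}, it solves an equation in $\{x_n>2R\}$ whose right-hand side is $O(R^{-sp-Nm})$. For $p>2$ this follows on taking absolute values. For $p<2$ it follows from \eqref{cancel} and $|J(t-\alpha)-J(t)|\le C|\alpha|^m$. The H\"older estimate in (B), on the scale $R$, gives at height $4R$
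$$2|u_0(x)|=|u_0(x)-u_0(x+e_1/2)|\le CR^{-N-\alpha_0}.$$
Iteration proves the claim. In particular $|u_0|^m$ is integrable over a period of $H$.

\paragraph{A minorant.} Put $v_0=u_0+\e(u_0)_+=\max\{u_0,(1+\e)u_0\}$. By comparison, every periodic solution with trace $\mathsf c+\e\mathsf c_++\delta$ lies above $v_0$. It is therefore enough to show that
\begin{equation}\label{minor}
T(v)\ge\tau(\e)\qquad\text{for every periodic solution }v\ge v_0.
\end{equation}

Fix a bounded function $\Theta$ on $\R$, of class $C^2$ on $(1,\infty)$, with
$$\Theta=0\ \text{ on }(-\infty,1],\qquad\Theta\le-1\ \text{ on }(1,2],\qquad\Theta(t)=t^{-\beta}\ \text{ for }t\ge4.$$
Let it have just one critical point $t_*$ in $(1,\infty)$, near which $\Theta=\text{const}-|t-t_*|^k$ with $k>\max(2,p/m)$. Then $L\Theta(x_n)$ is bounded for $x_n>2$, as one sees by splitting the integral at the distance $|x_n-t_*|/2$. Since $LU=0$, it follows from \eqref{far} that $L\Theta(x_n)\le Cx_n^{-1-sp}$ there.

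Let $w=v_0$ for $x_n\le R$ and $w=\kappa\Theta(x_n/R)$ for $x_n>R$. For $|\alpha|\le C\kappa$,
$$|J(v_0-\alpha)-J(-\alpha)-J(v_0)|\le\varrho|v_0|^m+C_\varrho\kappa^m.$$
Here $\varrho>0$ is arbitrary, and $\varrho=0$ is allowed if $p<2$. Also $J(v_0)\ge J(u_0)+c\e(u_0)_+^m$. By \eqref{far} and \eqref{cancel},
$$Lw\le\bigl(C\varrho+C_\varrho R\kappa^m+C_NR^{-N}-c\e\bigr)x_n^{-1-sp},\qquad x_n>2R.$$
Take $\kappa=R^{-N'}$ with $1/m<N'<N$, where $N$ is the decay exponent. For small $\varrho$ and large $R$ the bracket is negative, and $w\le-\kappa\le u_0\le v$ for $R<x_n\le2R$. By (A), $w\le v$. Thus $T(v)\ge\kappa>0$.

If $p<2$, we may instead take $\varrho=0$, $R=\e^{-\delta_1}$ and $\kappa^m=c'\e/R$. This works for any $\delta_1>0$ and small $\e$, because $N$ is arbitrary. It gives $\tau(\e)\ge c\,\e^{(1+\delta_1)/m}$. Part (iii) is proved.

\subsection{A Trace with a Hole}
We prove part (iv). Let $p>2$.

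\paragraph{The exponent.} We first show that
\begin{equation}\label{expo}
s+\beta\ge\frac1m.
\end{equation}
We may assume that $b:=\frac1m-s>0$. Put $\tilde s=sp/2$. Then $s<\tilde s<sm<1$ and $b<1-\tilde s$. For $0<t<1$,
$$(1-t^b)^m\,t^{sm-1}(1-t^s)\le(1-t^{1-\tilde s})\,t^{\tilde s-1}(1-t^{\tilde s}).$$
The left side is the numerator in \eqref{beta}. The right side is the numerator for the parameters $(\tilde s,2)$ and the exponent $1-\tilde s$, for which the integral equals $1/(2\tilde s)=1/(sp)$. Hence \eqref{beta} is nonnegative, and $b\le\beta$.

\paragraph{The solution near the hole.} Let $u\ge0$ be a limit of the approximations $u_\ell$ with data $\mathsf kU$, along a subsequence of the one that defined $u_0$. Then $u\ge2(u_0)_+$, so $T(u)>0$ by \eqref{minor}. Also $T(u)\ge T^-(\mathsf k)$.

Let $B=B(e_1/2,1/20)$. The data vanish in $5B$, so each $u_\ell$ is a subsolution there. By (B) and Caccioppoli's inequality \cite{DKP}, the $u_\ell$ are uniformly bounded in $4B$, and $u\in W^{s,p}(3B)$. Moreover
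\begin{equation}\label{hopf}
cd^s\le u\le Cd^s\qquad\text{in }3B\cap H.
\end{equation}
These are the standard boundary and Hopf estimates. They follow from \eqref{far} by comparison with multiples of the solution of $L\phi=1$, with zero exterior data, in a tangent ring and in a tangent ball. That solution is comparable to the $s$-th power of the distance to the boundary \cite{IMS,IMS2}.

Put $t=\Lambda\e^{s+\beta}$, with $\Lambda$ large and fixed and $\e$ small. Let $v$ be the solution with trace $\max\{\mathsf k,t\}$. Then $v\ge u$ and $v\ge tU$. We show that raising the trace to $t$ has at least the effect of pushing the boundary out by $\e$.

\paragraph{Moving the boundary.} Take $\psi\in C_0^\infty(2B)$ with $0\le\psi\le1$ and $\psi=1$ on $B$. Put
$$w(x)=u\bigl(x+\e\psi(x)e_n\bigr).$$
A change of variables shows that $w$ is a weak solution in $H$ for a symmetric kernel of the form $(1+O(\e))K$. It vanishes for $x_n\le-\e$, and it equals $u$ outside $2B$. In $2B\cap\{|x_n|\le2\e\}$ we have $w\le C\e^s$.

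Let $\tilde v=w$ on $S=2B\cap\{|x_n|<\e\}$, and $\tilde v=v$ elsewhere. Then $\tilde v$ is a supersolution in $\{x_n>\e\}$. To see this, use \eqref{far} with $\alpha=v(x)$. On the upper half of $S$, where $v\ge\Lambda\e^s$, the braces are at most $-c\Lambda\e^s(\alpha+\Lambda\e^s)^{p-2}$. At the mirror point in the lower half they are at most $C\e^s(\alpha+\e^s)^{p-2}$, and the kernel is smaller there.

For large $\Lambda$, the function $f=(w-\tilde v)_+$ vanishes outside $2B\cap\{x_n>2\e\}$. Test the equation for $w$ and the inequality for $\tilde v$ with $f$, and subtract. With integrals over $\R^n\times\R^n$, the monotonicity of $J$ gives
$$X:=\int|[w]|^{p-2}[f]^2K\le C\e\int|[w]|^{p-1}|[f]|\,K\le C\e X^{1/2}+C\e\int f\,dx.$$
In the last step we used the Cauchy--Schwarz inequality on $3B\times3B$, and \eqref{mass} on the rest. The pairs with one point in $\{x_n<-\e\}$, together with \eqref{hopf}, show that $\int f^2d^{-2s}dx\le CX$. Consequently
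\begin{equation}\label{hardy}
\int f^2d^{-2s}\,dx\le C\e^2,\qquad\text{and}\qquad v\ge w-f\ \text{ in }H.
\end{equation}

\paragraph{Conclusion.} Let $Z\subset B$ be the vertical cylinder of small height $\delta$ over $\frac12B\cap\dd H$. Put $a=c\delta^s/2$, with $c$ from \eqref{hopf}, and $\zeta(r)=\min\{(r-a)_+,a\}$. On $Z$ we have $w(x)=u(x+\e e_n)$. For small $\e$, the function $\zeta(u)$ equals $0$ at heights below $\e$, and equals $a$ at heights between $\delta$ and $\delta+\e$. Integration along vertical lines and \eqref{hardy} give
$$\int_Z\bigl(\zeta(v)-\zeta(u)\bigr)\ge\int_Z\bigl(\zeta(w)-\zeta(u)\bigr)-\int_Zf\ge c'\e\delta^s-C\e\delta^{s+1/2}.$$
Fix $\delta$ so small that this is at least $c''\e$. For $0\le\alpha\le a/2$,
$$J(v-\alpha)-J(u-\alpha)\ge(a/2)^{p-2}\bigl(\zeta(v)-\zeta(u)\bigr).$$
Lemma \ref{transport} now yields
$$T(v)\ge T(u)+c\e\ge T^-(\mathsf k)+c\,t^{1/(s+\beta)}.$$
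By \eqref{expo}, this proves part (iv) and completes the proof of Proposition \ref{est}.\qed

\end{document}
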